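\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\D{\mathcal D}
\def\K{\mathcal K}
\def\J{\mathcal J}
\def\L{\mathcal L}
\def\H{\mathcal H}
\def\O{\mathcal O}
\def\m{\mathfrak m}
\def\MM{\mathfrak M}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\p{\partial}
\def\a{\alpha}
\def\b{\beta}
\def\s{\sigma}
\def\h{\hbar}
\def\llan{\langle\!\langle}
\def\rran{\rangle\!\rangle}
\def\ev{\operatorname{ev}}

\title[Explicit reconstruction from the splitting axiom]
{Explicit Reconstruction from the Splitting Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Givental's explicit reconstruction theorems recover the genus-0 descendent
potential, in quantum cohomology and in quantum K-theory, from one point on
the graph of its differential. We give a short proof of both. In K-theory it
uses the string equation, the splitting axiom, and the fact that a line bundle
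of degree zero on each component of a rational nodal curve is trivial.
It requires no Riemann--Roch theorem, no fixed point localization, no
S-matrices, and no prior knowledge that the graph is an overruled cone.
\end{abstract}

\maketitle

\section{Formulations}

Let $X$ be a compact K\"ahler manifold; in the cohomological part it may be any
compact symplectic manifold. We write $X_{0,n,d}$ for the moduli spaces of
genus-0 stable maps, and number the marked points $x_0,x_1,\dots$ from zero.
As in \cite{G}, fix a basis $p_1,\dots,p_r$ of $H^2(X,\QQ)$ consisting of integer
classes whose values $d_i$ on the degrees of curves are non-negative, and put
$Q^d=Q_1^{d_1}\cdots Q_r^{d_r}$.

The ground ring $\Lambda$ consists of formal power series over $\QQ$ in
$Q_1,\dots,Q_r$ and in auxiliary variables, which we adjoin whenever needed.
Its maximal ideal is $\m$, and ``modulo $\m^k$'' means up to monomials of
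degree $\geq k$. The usual sign rule applies to odd classes and variables.

The loop space $\H$ consists of series in the variables of $\Lambda$ with
coefficients in $H^*(X,\QQ)((z))$. Let $[\,\cdot\,]_+$ be the projection to the
subspace $\H_+$ of power series in $z$ which discards the polar part.
By a {\em scalar} we mean a series with coefficients in $\QQ[[z]]$.
Given $t\in\m\H_+$, put
\[ \llan g,v_1,\dots,v_k\rran:=\sum_{n,d}\frac{Q^d}{n!}\,\ev_*\Big(g(\psi_0)
\prod_{i=1}^k v_i(\psi_i)\prod_{i=k+1}^{k+n}t(\psi_i)\Big).\]
Here $\psi_i$ is the cotangent class at $x_i$, the coefficients of the $i$th
input are pulled back by $\ev_i$, and $\ev_*$ is the virtual push-forward along
$\ev_0:X_{0,1+k+n,d}\to X$. Unstable terms are omitted. With $\h:=-z$ and
$g:=1/(\h-\psi)$, the J-function and its first two differentials at $t$ are
\begin{equation}\label{J}
\J(t)=\h+t+\llan g\rran,\quad \J'(v)=v+\llan g,v\rran,\quad
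\J''(u,v)=\llan g,u,v\rran .
\end{equation}
The range $\L\subset\h+\m\H$ of $\J$ is the dilaton-shifted graph of the
differential of the genus-0 descendent potential. Its tangent space at $\J(t)$
is $T_t:=\J'(\H_+)$. The brackets in (\ref{J}) are purely polar, so that
\begin{equation}\label{graph}
[\J(t)]_+=\h+t,\qquad\text{and}\qquad w\in T_t\iff w=\J'([w]_+).
\end{equation}
The spaces $\h T_t$ are called {\em ruling spaces}.

\medskip

{\bf Theorem 1} (\cite{G}). {\em Let $I=\sum_d I_dQ^d\in\L$, and let $\Phi_\a$ be
power series in $z$ whose coefficients are polynomials in $p_1,\dots,p_r$.
For $\tau_\a\in\m$ and arbitrary scalars $c_\a$ put
\begin{align*}
I(\tau)&:=\sum_d I_dQ^d\exp\Big\{\frac1z\sum_\a\tau_\a
\Phi_\a(p_1-zd_1,\dots,p_r-zd_r)\Big\},\\
I(\tau,c)&:=\sum_\a c_\a\, z\p_{\tau_\a}I(\tau).
\end{align*}

(a) $I(\tau)=\J(t)$ for some $t$, i.e.\ $I(\tau)\in\L$.

(b) $I(\tau,c)$ lies in the ruling space $\h T_t$. It lies in $\L$ whenever
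it is congruent to $\h$ modulo $\m$.

(c) If the $\Phi_\a$ represent a basis of $H^*(X,\QQ)$, then every point of
$\L$ equals $I(\tau,c)$ for a unique pair $(\tau,c)$.}

\medskip

The congruence in (b) only says that the point belongs to the formal
neighborhood in which $\J$ is defined. Beyond that neighborhood, the graph is
understood in \cite{G} as the union of its ruling spaces. In Section 4A we check
that the theorem holds in this reading too.

In K-theory, the loop space $\K$ consists of series with coefficients in
$K^0(X)\otimes\QQ(q)$. The subspace $\K_+$ and the scalars are defined by taking
Laurent polynomials in $q$. The projection $[\,\cdot\,]_+$ discards rational
functions regular at $0$ and vanishing at $\infty$. In the brackets, $\psi_i$ is
replaced by the cotangent line bundle $L_i$, and $\ev_*$ is taken against Lee's
virtual structure sheaf $\O^{vir}$ \cite{Lee}. Now put
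\[ \h:=1-q,\qquad g:=1/(1-qL).\]
Then (\ref{J}) defines the K-theoretic J-function, with range $\L^K$ and tangent
spaces $T_t$, and (\ref{graph}) remains true. Let $P_1,\dots,P_r$ be line
bundles with $c_1(P_i)=-p_i$.

\medskip

{\bf Theorem 2} (\cite{G}). {\em Let $I=\sum_d I_dQ^d\in\L^K$, and let $\Psi_\a$
be polynomials in $P_1,\dots,P_r$ over $\QQ[q,q^{-1}]$. Then (a), (b), (c) hold,
with $\L^K$ and $K^0(X)\otimes\QQ$ in place of $\L$ and $H^*(X,\QQ)$, for
\begin{align*}
I(\tau)&:=\sum_d I_dQ^d\exp\Big\{\frac1{1-q}\sum_\a\tau_\a
\Psi_\a(P_1q^{d_1},\dots,P_rq^{d_r})\Big\},\\
I(\tau,c)&:=\sum_\a c_\a\,(1-q)\p_{\tau_\a}I(\tau).
\end{align*}}

{\tt Example.} For $X=\CC P^{n-1}$ and $P=\O(-1)$, the point $\J(0)$ has
$I_d=(1-q)/\prod_{j=1}^d(1-Pq^j)^n$ by \cite{GL}. Taking $\Psi_\a=P^\a$,
$0\leq\a<n$, one obtains all of $\L^K$.

\medskip

{\tt Remark on earlier work.} Forms of Theorem 1 go back to Iritani \cite{I} and
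Ciocan-Fontanine--Kim \cite{CFK}. The difficulty in Theorem 2 is to show that
the operators $P_iq^{Q_i\p_{Q_i}}$ preserve the tangent spaces. We know of two
earlier proofs. The one in \cite{GT,G}, extended in \cite{G8,G10}, reduces the
question to cohomology through the adelic quantum Hirzebruch--Riemann--Roch
theorem. The shorter one, by Iritani--Milanov--Tonita \cite[\S2.6]{IMT},
uses virtual localization on graph spaces, their morphisms to quasimap
spaces, and unitarity of the S-matrix. It treats very ample bundles and inputs
$t$ independent of $q$ and $Q$. To reach Theorem 2 from there, one still needs
the overruled cone theorem and a passage to $Q$-dependent inputs.
The proof below uses none of these tools, and handles all inputs at once.

Several of its ingredients are borrowed. Lemma 2 is a weighted version of the
divisor relations of Lee--Pandharipande \cite[Theorem 1]{LP}, who used them with
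the splitting axiom for recursive reconstruction. We prove it by the standard
device of twisting by tails. Adding boundary divisors in order of size is
also familiar; it is used for string and dilaton equations in \cite{SD}.
Steps 1 and 2 of Section 2 are variations on \cite{GiF} and
\cite[Appendix B]{CCIT}, and the idea of integrating a tangent vector field comes
from \cite{CG,G}. What appears to be new is Lemma 3 with its summation
(\ref{main}), and the use of a straight path in place of the cone property.

\section{Proof of Theorem 1}

Let $\widehat\Phi$ denote the operator which multiplies the $Q^d$-term of a
series by $\Phi(p-zd)$. Thus $\widehat p_i=p_i+\h Q_i\p_{Q_i}$. Let $\D$ be the ring
generated by all the $\widehat\Phi$ and by the scalars. Its elements commute
with $\h$. We will show that, for every $\Lambda$ and every $t$,
\begin{equation}\label{key}
\J(t)\in\h T_t\qquad\text{and}\qquad \D\,T_t\subset T_t,
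\end{equation}
and then deduce the theorem from (\ref{graph}) and (\ref{key}) alone.

\medskip

{\tt Step 1.} Put $\delta t=(t(z)-t(0))/z$. The string equation, the divisor
equation, and the topological recursion relation (see \cite{GiF,CG}), applied
to $g=1/(\h-\psi)$, say that
\begin{align*}
\llan g,1-\delta t\rran&=\big(t(0)+\llan g\rran\big)/\h,\\
\llan g,p_i(1-\delta t)\rran&=p_i\big(t(0)+\llan g\rran\big)/\h
+Q_i\p_{Q_i}\llan g\rran-\llan g,Q_i\p_{Q_i}t\rran,\\
\llan\psi g,u,v\rran&=\llan g,w\rran,\quad\text{where } w=\llan 1,u,v\rran .
\end{align*}
The terms with $t(0)$ come from $X_{0,3,0}$. Since $\h g=1+\psi g$, these
equations can be rewritten as
\begin{gather}
\J=\h\J'(1-\delta t),\label{string}\\
\widehat p_i\J=\h\J'\big(p_i(1-\delta t)+Q_i\p_{Q_i}t\big),\label{divisor}\\
\h\J''(u,v)=\J'(w)\in T_t.\label{trr}
\end{gather}
In particular $\J(t)\in\h T_t$.

\medskip

{\tt Step 2.} Differentiate (\ref{string}) with respect to $t$ in the direction
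$\h v$:
\[ \J'(\h v)=\h\J''(\h v,1-\delta t)+\h\J'(v).\]
By (\ref{trr}), this gives $\h T_t\subset T_t$. Differentiating (\ref{divisor})
in the direction $v$ expresses $\widehat p_i\J'(v)$ as a value of $\h\J''$ plus a
value of $\h\J'$. Hence $\widehat p_iT_t\subset T_t$.

Finally, $T_t$ is a $\Lambda$-module. By (\ref{graph}) it is closed under sums
which converge $z$-adically at each monomial of $\Lambda$, because $\psi$ is
nilpotent on each moduli space. This proves (\ref{key}).

\medskip

{\tt Step 3.} Call a path $f(s)$ in $\H$ {\em polynomial} if its coefficient at
each monomial of $\Lambda$ is a polynomial in $s$.

\medskip

{\bf Lemma 1.} {\em Let $f(s)$ be a polynomial path in $\h+\m\H$ satisfying
$\h\dot f=Bf$ with $B\in\D[[s]]$. If $f(0)\in\L$, then $f(1)\in\L$.}

\medskip

{\tt Proof.} Adjoin $s$ to $\Lambda$, and solve the problem
\[ \dot t=[B\J(t)/\h]_+,\qquad \J(t(0))=f(0)\]
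recursively in powers of $s$. By (\ref{key}), $B\J(t)/\h$ lies in $T_t$, so
by (\ref{graph}) it equals $\J'(\dot t)$. Thus $\J(t(s))$ and $f(s)$ satisfy the
same linear equation and initial condition, and hence coincide.
Now $t(s)=[f(s)]_+-\h$ is a polynomial path in $\m\H_+$, so we may put $s=1$.
\qed

\medskip

{\tt Step 4.} It suffices to prove (a) and (b) when the $\tau_\a$ are new
variables, since substituting elements of $\m$ for them commutes with $\J$ and
$\J'$. Write $A_\a=\widehat\Phi_\a$. After changing the sign of $\tau$, we have
\begin{equation}\label{ops}
I(\tau)=e^{\sum\tau_\a A_\a/\h}I,\qquad I(\tau,c)=C\,I(\tau),\quad
C:=\sum c_\a A_\a\in\D .
\end{equation}
Lemma 1 with $f(s)=I(s\tau)$ and $B=\sum\tau_\a A_\a$ gives (a).
The first claim of (b) follows from (\ref{key}). For the second, apply Lemma 1
to the straight path
\[ f(s)=\big(1+s(C-1)\big)I(\tau),\qquad B=\h\,(C-1)\big(1+s(C-1)\big)^{-1},\]
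where the inverse is the geometric series in $s$.

\medskip

{\tt Step 5.} In (c), the elements $\phi_\a:=A_\a1$ form a basis of $\H_+$ over
the scalars. Write $1=\sum c^0_\a\phi_\a$. Then $I(\tau,c)\equiv\h$ modulo $\m$
exactly when $c=c^0+\gamma$ with $\gamma\equiv0$. By division with remainder by
$\h$, the map
\[ (\tau,\gamma)\mapsto y:=\sum(\tau_\a+\h\gamma_\a)\phi_\a\]
is a bijection onto $\m\H_+$, and both it and its inverse respect congruences
modulo $\m^k$. Since $I\equiv\h$, the series $I(\tau,c)$ equals
$\h\, e^{\sum\tau_\a\phi_\a/\h}\sum c_\a\phi_\a$ up to terms containing a
factor from $\m$ independent of $(\tau,\gamma)$. Therefore
\[ [I(\tau,c)]_+=\h+y+R(y),\]
where each term of $R$ either contains such a factor or is at least quadratic in
$(\tau,\gamma)$. Consequently $y\equiv y'$ modulo $\m^k$ implies
$R(y)\equiv R(y')$ modulo $\m^{k+1}$. So for each $t\in\m\H_+$ the equation
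$y=t-R(y)$ has a unique solution, found by iteration. For this solution
$I(\tau,c)=\J(t)$, by (b) and (\ref{graph}). \qed

\section{Proof of Theorem 2}

Let $\widehat\Psi$ multiply the $Q^d$-term by $\Psi(P_1q^{d_1},\dots,P_rq^{d_r})$,
and let $\D$ be generated by these operators and the scalars. Formula (\ref{ops})
holds with $A_\a=\widehat\Psi_\a$, and Steps 3--5 above apply word for word.
So we only have to prove (\ref{key}) in K-theory. We will use two standard
properties of $\O^{vir}$, recalled in Steps 1 and 3. Identities between rational
functions of $q$ will be checked on their expansions at $q=0$.

\medskip

{\tt Step 1.} This is the string equation \cite[\S4.4]{Lee}. The map $\pi$
forgetting a marked point is the universal curve, and it pulls $\O^{vir}$ back
to $\O^{vir}$ \cite[Proposition 8]{Lee}. The cotangent lines upstairs are
$\pi^*L_i\otimes\O(x_i)$. Starting from $\pi_*\O=1$ and adding or removing one
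section at a time, we get
\[ \pi_*\O\Big(\sum k_ix_i\Big)=1+\sum_i\frac{1-L_i^{-k_i}}{L_i-1}
\qquad\text{for all } k_i\in\ZZ.\]
Thus $\pi_*$ takes a product of inputs to the same product, plus the terms in
which one input $f$ is replaced by $\delta f:=(f(L)-f(1))/(L-1)$. Since
$g+\delta g=g/\h$, we obtain
\[ \llan g,1-\delta t\rran=\big(t(1)+\llan g\rran\big)/\h,\]
where $t(1)$ comes from $X_{0,3,0}$. This is again $\J=\h\J'(1-\delta t)$,
which gives the first half of (\ref{key}).

\medskip

{\tt Step 2.} Fix $M=X_{0,n+2,d}$. Each node cuts a curve in two, and we call the
half not containing $x_0$ a {\em tail}. Its {\em type} $\s=(S,d'')$ consists of
the set $S\subset\{1,\dots,n+1\}$ of its marked points and of its degree.
There are finitely many types. We write $\s\ni1$ if $1\in S$.

The space $M$ maps to the stack $\MM$ of marked nodal rational curves whose
components are labelled by effective degrees with sum $d$, each component of
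degree $0$ having at least three special points. This stack is \'etale over the
stack of prestable curves \cite[\S2]{Co}, so it is smooth, and so is its
universal curve. Curves with a tail of type $\s$ form a divisor $D_\s$ in $\MM$.
The tails themselves sweep a divisor $E_\s$ in the universal curve. We pull the
corresponding line bundles back to $M$ and its universal curve, and put
$\xi_\s:=\O(-D_\s)$.

Locally a node has the form $xy=\lambda$, where $\lambda=0$ is a branch of
$D_\s$. The corresponding branch of $E_\s$ is given by $y=0$ near the node, and by
$\lambda=0$ along the rest of the tail. So this branch has degree $-1$ on the
component of the tail containing the node, $+1$ on the other component through
the node, and $0$ elsewhere. Hence:
\begin{itemize}
\item $\O(E_\s)$ has degree $-1$ on each tail of type $\s$, and degree $0$ on
all other tails and on the whole curve;
\item $x_0^*\O(E_\s)$ is trivial, while $x_1^*\O(E_\s)$ is $\O(D_\s)$ if $\s\ni1$
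and is trivial otherwise.
\end{itemize}

Let $P=P_1^{m_1}\cdots P_r^{m_r}$, and attach arbitrary integers
$k_1,\dots,k_{n+1}$ to the points $x_1,\dots,x_{n+1}$. Put
\[ a:=m\cdot d+\sum_{i=1}^{n+1}k_i,\qquad a_\s:=m\cdot d''+\sum_{i\in S}k_i .\]

{\bf Lemma 2.} {\em On $M$ we have
$\ \ev_0^*(P)\,L_0^{-a}\cong\ev_1^*(P)\,L_1^{k_1}\prod_{\s\ni1}\xi_\s^{a_\s}$.}

\medskip

{\tt Proof.} Let $\varphi$ be the map from the universal curve to $X$.
The line bundle
\[ N=\varphi^*P\otimes\O\Big(ax_0-\sum_{i\geq 1}k_ix_i-\sum_\s a_\s E_\s\Big)\]
has degree $0$ on every fiber and on every tail, and therefore on every
component. The fibers have genus $0$, so $N$ is trivial on them and has no $H^1$
there. By cohomology and base change, $N$ is pulled back from $M$.
Hence $x_0^*N\cong x_1^*N$, and these are the two sides of the formula. \qed

\medskip

(If $P$ is only a topological line bundle, then $N$ is a topological pull-back.
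Indeed, the fibers are connected and have no integer $H^1$, and $c_1(N)$ vanishes
on them, so by the Leray spectral sequence $c_1(N)$ comes from $H^2(M,\ZZ)$.
The formulas below are then read in topological K-theory.)

\medskip

{\tt Step 3.} The tails containing $x_1$ are nested. By stability, a smaller one
has a strictly smaller value of $|S|+\sum_id''_i$. Choose a total order $\prec$ on
the types $\s\ni1$ along which this number does not decrease.

In particular, a curve has at most one tail of a given type $\s\ni1$. So $D_\s$
is smooth, and its preimage in $M$ is
\[ \iota_\s:M_\s=M'\times_XM''\hookrightarrow M.\]
Here $M''$ parameterizes the tail, with the node in the role of $x_0$, and $M'$
parameterizes the rest of the curve, with the node in the role of $x_1$.
Let $\ev_\bullet$ be the evaluation at the node, and $L',L''$ the two cotangent
lines there. Then $\iota_\s^*\xi_\s=L'L''$. The splitting axiom states that
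\begin{equation}\label{split}
(1-\xi_\s)\,\O^{vir}=\iota_{\s*}\O^{vir}_\s,\qquad
\O^{vir}_\s:=\Delta^!\big(\O^{vir}_{M'}\boxtimes\O^{vir}_{M''}\big),
\end{equation}
where $\Delta$ is the diagonal of $X$. (By \cite[Proposition 3]{Lee}, $\O^{vir}$
commutes with the Gysin pull-back to $D_\s\subset\MM$, and
\cite[Propositions 6, 7]{Lee} identify the result.)

\medskip

{\bf Lemma 3.}
\[ \Big(\ev_0^*(P)L_0^{-a}-\ev_1^*(P)L_1^{k_1}\Big)\O^{vir}=\sum_{\s\ni1}
\iota_{\s*}\Big(\ev_\bullet^*(P)\,
\frac{(L')^{a_\s}-(L'')^{-a_\s}}{1-L'L''}\ \O^{vir}_\s\Big),\]
{\em where the fraction stands for the Laurent polynomial in $L',L''$ obtained
by division.}

\medskip

{\tt Proof.} By Lemma 2, the difference on the left telescopes into
\[ \sum_{\s\ni1}(1-\xi_\s)\cdot\frac{\xi_\s^{a_\s}-1}{1-\xi_\s}\cdot
\Big(\ev_1^*(P)L_1^{k_1}\prod_{\rho\prec\s}\xi_\rho^{a_\rho}\Big).\]
By (\ref{split}), it remains to restrict the last two factors to $M_\s$.
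The middle one becomes $((L'L'')^{a_\s}-1)/(1-L'L'')$.

For $\rho\prec\s$, a tail of type $\rho$ can coexist with one of type $\s$
only by lying inside it. Conversely, every type of tail on $M''$ containing $x_1$
precedes $\s$. Distinct nodes are smoothed by independent coordinates on $\MM$.
So $\xi_\rho$ restricts to the bundle $\xi_\rho$ of $M''$ if $\rho$ is one of
these types, and to the trivial bundle otherwise. The last factor therefore
restricts to the right side of Lemma 2 {\em for $M''$}, which is
$\ev_\bullet^*(P)(L'')^{-a_\s}$. \qed

\medskip

{\tt Step 4.} It suffices to show that $T_t$ is preserved by $A=\widehat\Psi$
for a monomial $\Psi=q^kP$. (The case $P=1$ takes care of the scalars, since
$T_t$ is a $\Lambda$-module, closed under sums that are finite at each monomial.)
This operator multiplies the $Q^b$-term of a series by $Pq^{\ell(b)}$, where
$\ell(b):=k+m\cdot b$.

Let $v\in\K_+$. Expand both $v$ and $t$ in powers of $Q$. A term of
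$\llan\,\cdot\,,v\rran$ is then given by a space $M=X_{0,n+2,d}$ and by the
exponents $b_1,\dots,b_{n+1}$ of $Q$ in the inputs $v,t,\dots,t$. Its total
exponent is $b=d+\sum b_i$. Let $\llan\,\cdot\,,v\rran_b$ be the sum of the terms
with a given $b$, and put
\[ u(q):=\sum_b\Big\langle\!\!\Big\langle
P\,\frac{q^{\ell(b)}-L^{-\ell(b)}}{1-qL},\,v\Big\rangle\!\!\Big\rangle_b .\]
The fractions are Laurent polynomials in $q$ and $L$, so $u\in\K_+$. We claim that
\begin{equation}\label{main}
A\,\J'(v)=\J'(Av+u).
\end{equation}

By the definition of $u$ and the projection formula,
\[ A\,\J'(v)=Av+u+\sum_b\llan g\,PL^{-\ell(b)},v\rran_b .\]
Apply Lemma 3 to each term of the last sum, taking $k_1=\ell(b_1)$ and
$k_i=m\cdot b_i$ for $i\geq2$. Then $a=\ell(b)$, and $a_\s=\ell(b'')$, where
$b''=d''+\sum_{i\in S}b_i$ is the total exponent carried by the tail. So
$\ev_0^*(P)L_0^{-\ell(b)}$ is replaced by $\ev_1^*(P)L_1^{\ell(b_1)}$ plus
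boundary terms.

The terms with $\ev_1^*(P)L_1^{\ell(b_1)}$ add up to $\llan g,Av\rran$.

In a boundary term, push forward along $M''$ first. By (\ref{split}) and base
change, this produces an input at the node of $M'$. That input is the term of
$u(q)$ corresponding to $M''$, evaluated at $q=L'$. The $n$ copies of $t$ can be
divided into $n'$ on $M'$ and $n''$ on $M''$ in $n!/(n'!\,n''!)$ ways, which turns
the weight $1/n!$ into $1/(n'!\,n''!)$. The pairs $(n',d')$ and $(n'',d'')$ run
independently over the stable range. So the boundary terms add up to
$\llan g,u\rran$.

Altogether $A\J'(v)=Av+u+\llan g,Av+u\rran$, which is (\ref{main}). This proves
(\ref{key}), and with it Theorem 2. \qed

\section{Further implications}

{\bf A. The whole cone.} Let $\widehat\L:=\bigcup_t\h T_t$ be the continuation of
the graph used in \cite{G}. The following three observations show that both
theorems hold for it. We write $\L$ and $\H$ for either theory.

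\smallskip

{\em The part of $\widehat\L$ lying in $\h+\m\H$ is exactly $\L$.}
By (\ref{key}), $\L\subset\widehat\L$, and any $f\in\h T_t$ has the form
$\J(t)+\h\J'(v)$. Adjoin a variable $\epsilon$. Put $C=\h\p_\epsilon$ in
cohomology, and $C=\epsilon^{-1}(1-q^{\epsilon\p_\epsilon})$ in K-theory.
This operator preserves all tangent spaces. In cohomology this follows from
(\ref{trr}) and $\h T_t\subset T_t$. In K-theory it follows from (\ref{main}) and
(\ref{graph}), if we treat $\epsilon$ as one more Novikov variable, attached to
the trivial line bundle. Thus $C$ may be added to $\D$. The series
$(1+C)\J(t+\epsilon v)$ equals $f$ at $\epsilon=0$. If $f\equiv\h$ modulo $\m$,
the straight path of Section 2, Step 4 shows that this series lies in $\L$.
Hence so does $f$.

\smallskip

{\em If $I\in\widehat\L$, then $I(\tau)$ and all $I(\tau,c)$ lie in
$\widehat\L$.} Write $I=\h\J'(v)$, with the differential taken at $t$. Apply (a)
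to $\J(t+\epsilon v)$ and differentiate at $\epsilon=0$. This shows that $I(\tau)$
lies in a ruling space. By (\ref{key}), the $I(\tau,c)$ lie in the same one.

\smallskip

{\em For $I\in\L$ and under the hypothesis of (c), the $I(\tau,c)$ exhaust
$\widehat\L$.} By (c), $\J(t+\epsilon v)=I(\tau(\epsilon),c(\epsilon))$.
Differentiating at $\epsilon=0$, we express $\J'(v)$ as a scalar combination of
$\h\p_{\tau_\a}I$ and $\h\p_{\tau_\a}\p_{\tau_\b}I$ at $\tau=\tau(0)$. By
(\ref{key}) and (\ref{ops}), these vectors lie in the tangent space $T$ at
$I(\tau)$. The map $c\mapsto[\sum c_\a\p_{\tau_\a}I]_+$ is bijective modulo $\m$,
and hence bijective. So by (\ref{graph}) the $\p_{\tau_\a}I$ span $T$ over the
scalars, and $\h\J'(v)$ has the required form.

\medskip

{\bf B. Shift operators.} When $t$ and $v$ are independent of $q$ and $Q$, and
$\Psi=P_i$, formula (\ref{main}) becomes
\[ P_iq^{Q_i\p_{Q_i}}\J'(v)=\J'\Big(P_iv-\sum_d\sum_{j=0}^{d_i-1}q^j\,
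\llan P_iL^{j-d_i},v\rran_d\Big).\]
The argument of $\J'$ on the right is the $q$-shift operator of \cite{IMT}
applied to $v$. Thus that operator is given by two-point descendents with
negative powers of $L$, and the bound on its degree in $q$ found in
\cite[Proposition 2.10]{IMT} can be read off the formula.

\end{document}
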